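# The rank and complexity filtrations of global K-theory in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Ostermayr described the subquotients of the rank and complexity filtrations of global $K$-theory and computed $\pi_0$ of the stages. We compute the rational equivariant homotopy groups of every stage, in all degrees and for all compact Lie groups. We also give an integral formula for the geometric fixed points of every stage, and split each rank subquotient globally. Along the way we prove the branching conjecture of Arone and Lesh for the complex of orthogonal decompositions of $\mathbb C^n$.

## 1. Introduction

Groups are compact Lie groups and subgroups are closed. For $0\le n\le\infty$, let $ku^n$ be the rank filtration of connective global $K$-theory $ku$. Let $Sp^n$ be the symmetric product filtration, and let $A_n=Sp^n\cup_{ku^n}ku$ be the complexity filtration, as in [HO]. The $n$-th subquotients form a cofibre sequence
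$$D_n^{ku}\to D_n^{Sp}\to D_n^A .$$

We write $Z_e$ for the non-equivariant spectrum underlying $Z$, and put $L_m=(D_m^{ku})_e$. We write $X^\diamond$ for the unreduced suspension, and $X_{gl\,J}=E_{gl}J_+\wedge_JX$ for global homotopy orbits. Let $\mathcal L_n$ be the realization of the topological poset of proper orthogonal decompositions of $\mathbb C^n$. Let $\mathcal P_n$ be the realization of the poset of proper non-trivial partitions of $\{1,\dots,n\}$.

### Previous results

* Hausmann and Ostermayr [HO] proved that $D_n^{ku}\simeq\Sigma^\infty(\mathcal L_n^\diamond)_{gl\,U(n)}$, and described $D_n^A$ as a suspension spectrum. They gave presentations of $\underline\pi_0(ku^n)$ and $\underline\pi_0(A_n)$, with analogues in algebraic $K$-theory.
* Schwede computed $\underline\pi_0(Sp^n)$ [S17], and showed that $\pi_1^{U(1)}(Sp^\infty)\cong\mathbb Q$ [S18, §5.3].
* For *finite* $G$, Hausmann [Ha] computed $\pi_*^G(Sp^n)\otimes\mathbb Q$ from the subgroup lattice. He also proved an equivariant form of the Arone–Dwyer description [AD] of $D_n^{Sp}$.
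* Non-equivariantly, Arone and Lesh [AL10] split $L_m$ as $(D_m^{Sp})_e\vee\Sigma^{-1}(D_m^A)_e$. For $m$ a prime power, they showed that its bottom homotopy group is in degree $2m-2$. In [AL20] they conjectured a branching rule for $\mathcal L_n$, whose stable Borel version follows from [Ar].

To my knowledge, the higher equivariant homotopy groups of $ku^n$ and $A_n$ have not been computed for general $n$, even rationally and for finite groups.

### New results

Let $\mathcal O(K)$ be the category of finite orbits $K/H$. Let $R(H)$ be the *rationalized* complex representation ring, and let $R_t(H)$ be the span of the irreducibles of dimension at most $t$. Define covariant functors $M_q^Z$ on $\mathcal O(K)$ as follows, where $t=n/[K:H]$, and put $M_q^Z=0$ for odd $q$.

| $Z$ | $M_0^Z(K/H)$ | $M^Z_{2i}(K/H)$ for $i>0$ |
|---|---|---|
| $ku^n$ | $R_t(H)$ | $R_t(H)$ |
| $Sp^n$ | $\mathbb Q$ if $t\ge1$, otherwise $0$ | $0$ |
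| $A_n$ | $R(H)/\langle V-\dim V\cdot 1:\ \dim V\le t\rangle$ | $R(H)/R_t(H)$ |

The maps are conjugation and induction. For $Sp^n$, induction means multiplication by the index. For a covariant functor $M$ on $\mathcal O(K)$, put
$$C_p(K;M)=\Big(\bigoplus_{H_0<\dots<H_p=K}M(K/H_0)\Big)_K,\qquad \partial=\sum_{i=0}^{p-1}(-1)^id_i .$$
The sum runs over strict chains of finite-index subgroups, and the subscript denotes coinvariants under conjugation. The face $d_i$ omits $H_i$, and $d_0$ also induces from $H_0$ to $H_1$.

**Theorem 1.** Let $Z$ be $ku^n$, $Sp^n$ or $A_n$, with $0\le n\le\infty$.

**(a)** For every compact Lie group $K$,
$$\Phi_k^K(Z)\otimes\mathbb Q\cong\bigoplus_{p+q=k}H_p\,C(K;M_q^Z).$$
If $K\le G$, this is an isomorphism of modules over $\pi_0W$, where $W=N_GK/K$.

**(b)** For every compact Lie group $G$ there is an isomorphism of graded vector spaces
$$\pi_*^G(Z)\otimes\mathbb Q\cong\bigoplus_{(K)}\Big(\tilde H_*(S^{\mathfrak w};\mathbb Q)\otimes H_*(BW^\circ;\mathbb Q)\otimes\Phi_*^K(Z)\Big)_{\pi_0W}.$$
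The sum runs over conjugacy classes of subgroups. Here $W^\circ$ and $\mathfrak w$ are the identity component and adjoint representation of $W=N_GK/K$.

**(c)** For finite groups, the same formulas hold for the rank and complexity filtrations of the global algebraic $K$-theory of a finite local ring $\Lambda$. One replaces irreducible representations by indecomposable $\Lambda[H]$-lattices and puts $M_q=0$ for $q>0$.

The case $Z=Sp^n$ with $G$ finite is due to Hausmann, and our complex is modelled on his. Theorem 1 computes the groups; we do not claim to identify their global functor structure. The remaining results are integral.

**Theorem 2.** For every compact Lie group $K$ there are functors $E^Z$ from $\mathcal O(K)$ to spectra, compatible with the maps between the spectra $Z$, such that
$$\Phi^KZ\simeq\operatorname{cofib}\Big(\operatorname*{hocolim}_{K/H,\ H\ne K}E^Z(K/H)\to E^Z(K/K)\Big).$$
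Their values are
$$E^{ku^n}(K/H)\simeq\bigvee_{V\in\operatorname{Irr}H}ku_e^{\lfloor n/([K:H]\dim V)\rfloor},\qquad E^{Sp^n}(K/H)\simeq Sp_e^{\lfloor n/[K:H]\rfloor},$$
and $E^{A_n}$ is the corresponding homotopy pushout.

**Theorem 3 (branching).** Let $n\ge2$. Let $U(n-1)\subset U(n)$ be the stabilizer of $v=(1,\dots,1)/\sqrt n$, and let $\bar\rho_n$ be the reduced real permutation representation of $\Sigma_n\subset U(n-1)$. There is a $U(n-1)$-equivariant homotopy equivalence
$$\mathcal L_n\simeq U(n-1)_+\wedge_{\Sigma_n}(\mathcal P_n^\diamond\wedge S^{\bar\rho_n}).$$

This is Conjecture 1.6 of [AL20]. As shown there, it implies their Conjecture 1.8 on the fixed points of $(\mathbb Z/p)^k$ in $\mathcal L_{p^k}$.

**Theorem 4 (global splitting).** For $n\geq 1$, the map $D_n^{ku}\to D_n^{Sp}$ has a section in the global stable homotopy category. Hence $D_n^{ku}\simeq D_n^{Sp}\vee\Sigma^{-1}D_n^A$. For $n\ge2$ this reads
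$$ku^n/ku^{n-1}\simeq\Sigma^\infty(\mathcal P_n^\diamond\wedge S^{\mathbb R^n})_{gl\,\Sigma_n}\ \vee\ \Sigma^\infty(\mathcal L_n^\diamond\wedge S^{\mathbb C^n})_{gl\,U(n)} .$$

The formula for $D_n^A$ contained here is stated as a remark in [HO, §3.3].

**Corollary 5.** In (a) and (b), let $G$ be finite and $1\le n<\infty$, and put $n'=n/\gcd(n,|G|)$.

**(a)** The $G$-spectra $D_n^{ku}$, $D_n^{Sp}$ and $D_n^A$ are $p$-locally trivial unless $n'=p^i$ for some $i\ge0$.

**(b)** The map $\pi_k^G(ku^n)\to\pi_k^G(ku)$ is bijective for $k\le2\lfloor n/|G|\rfloor-2$. The map $\pi_k^G(A_n)\to\pi_k^G(H\mathbb Z)$ is bijective for $k<4(n+1)/|G|-2$.

**(c)** For compact abelian $K$,
$$\Phi^KD_n^{ku}\simeq\bigvee_{[K:H]\,\mid\, n}\ \bigvee_{\psi\in\operatorname{Irr}H}L_{n/[K:H]}\wedge B(K/H)_+\wedge T(H,K).$$
Here $T(K,K)=S^0$. For $H\neq K$, we put $T(H,K)=\Sigma|(H,K)|^\diamond$, where $(H,K)$ is the open interval of subgroups.

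## 2. Geometric fixed points

Let $k^n(\mathcal U,X)$ be the space of finite configurations in a based space $X$, labelled by pairwise orthogonal subspaces of $\mathcal U$ of total dimension at most $n$. Labels add when points collide and disappear at the base point.

According to $Z$, let $\mathsf Z(\mathcal U,X)$ be $k^n(\mathcal U,X)$, the symmetric product $SP^n(X)$, or the pushout $SP^n(X)\cup_{k^n(\mathcal U,X)}k^\infty(\mathcal U,X)$. Then
$$Z(V)=\mathsf Z(\operatorname{Sym}(V_{\mathbb C}),S^V).$$
The strict pushout is a model for $A_n$ by [HO, §3.3].

Fix $K$ and a complete complex $K$-universe $\mathcal U$. For a based $K$-space $X$, define a space and a spectrum by
$$F(X)=\mathsf Z(\mathcal U,X)^K,\qquad E(X)=\{F(X\wedge S^j)\}_{j\ge0}.$$
Both functors preserve based equivariant homotopies. We put $E^Z(K/H)=E(K/H_+)$. We use three elementary facts; see [S18, Appendix B] for the point-set topology of prolonged $\Gamma$-spaces.

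**(F1)** We have $F(X)=F(X^{K^\circ})$, because a connected group fixes every point of an invariant finite configuration. This holds with any representation in place of $\mathcal U$.

**(F2)** Let $S$ be a finite based $K$-set. A *bundle* on $S$ means a unitary $K$-vector bundle $\xi$ on $S\setminus *$. Put $\operatorname{tot}\xi=\bigoplus_s\xi_s$, and call $|\xi|=\dim\operatorname{tot}\xi$ its *weight*. For $Z=ku^n$,
$$F(S)=\coprod_{[\xi],\ |\xi|\le n}\mathcal E_\xi/\operatorname{Aut}\xi\simeq\coprod B\operatorname{Aut}\xi,$$
where $\mathcal E_\xi$ is the contractible space of equivariant isometric embeddings $\operatorname{tot}\xi\to\mathcal U$.

For $Sp^n$, the space $F(S)$ is the discrete set of invariant effective divisors of degree at most $n$. For $A_n$, it is the disjoint union of this set and the spaces $\mathcal E_\xi/\operatorname{Aut}\xi$ with $|\xi|>n$.

**(F3)** For a simplicial finite based $K$-set $X_\bullet$, we have $F(|X_\bullet|)=|F(X_\bullet)|$. The degeneracies of $F(X_\bullet)$ are inclusions of components, so this realization is a homotopy colimit.

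Let $Y$ be the bar construction
$$Y_p=\coprod_{K/H_0\to\dots\to K/H_p}K/H_0,$$
formed over the finite orbits with $H_i\ne K$. Let $\tilde Y$ be the mapping cone of $Y_+\to S^0$. Then $\tilde Y^K=S^0$, and $\tilde Y^H$ is contractible for every proper subgroup $H$ of finite index.

**Lemma 2.1.** $\Phi^KZ\simeq E(\tilde Y)$.

*Proof.* We have
$$\Phi^KZ\simeq\operatorname{hocolim}_V\Sigma^{-V^K}\Sigma^\infty\mathsf Z(\operatorname{Sym}(V_{\mathbb C}),S^V)^K,$$
where $V$ exhausts a complete real universe. By cofinality we may let the two occurrences of $V$ grow independently. This replaces $\operatorname{Sym}(V_{\mathbb C})$ by $\mathcal U$.

By (F1), we may then replace $S^V$ by $S^{V^K}\wedge S^U$, where $U$ is the complement of $V^K$ in $V^{K^\circ}$. The union of the spheres $S^U$ is a $\pi_0K$-CW complex with fixed points $S^0$, and its fixed points under every proper subgroup of $\pi_0K$ are contractible. It is therefore equivariantly homotopy equivalent to $\tilde Y$ under $S^0$, by a map unique up to homotopy. ∎

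Let $I(S)$ be the set of isomorphism classes of irreducible bundles on $S$. Thus $I(K/H_+)=\operatorname{Irr}H$, and $V$ has weight $[K:H]\dim V$.

**Lemma 2.2.** For $Z=ku^n$ there is an equivalence
$$\bigvee_{\xi\in I(S)}ku_e^{\lfloor n/|\xi|\rfloor}\to E(S),$$
compatible with varying $n$. The same holds for $Sp^n$, with the orbits of $S\setminus *$ in place of $I(S)$, weighted by cardinality.

*Proof.* Choose an equivariant isometric embedding $\bigoplus_{\xi\in I(S)}\operatorname{tot}\xi\otimes\mathbb C^\infty\to\mathcal U$. For a based space $T$ with trivial action, let $B(T)$ be the space of tuples of configurations $c_\xi\in k^\infty(\mathbb C^\infty,T)$ satisfying $\sum|\xi|\operatorname{rk}c_\xi\le n$. Labelling $(s,t)$ by $\bigoplus_\xi\xi_s\otimes c_\xi(t)$ defines a natural map
$$B(T)\to F(S\wedge T).$$

Let $T$ be finite. By Schur's lemma, the components of both sides are indexed by the same multiplicities $m_{\xi,t}$. On each component, the map is the quotient of an equivariant map between contractible principal $\prod U(m_{\xi,t})$-spaces. It is therefore a weak equivalence. By (F3), it is also one for $T=S^j$.

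The space $B(S^j)$ contains $\bigvee_\xi k^{\lfloor n/|\xi|\rfloor}(\mathbb C^\infty,S^j)$. Filter the quotient by total weight. Its subquotients are wedges of smash products of at least two spaces $(k^m/k^{m-1})(\mathbb C^\infty,S^j)$ with $m\geq1$.

Each such factor is $(j-1)$-connected. Indeed, using $S^j=\Delta^j/\partial\Delta^j$, it realizes a simplicial space that is a point below degree $j$. So the quotient has no reduced homology below degree $2j$, and the inclusion is a stable equivalence. The same argument applies to $Sp^n$. ∎

*Proof of Theorem 2.* By Lemma 2.2, $E$ takes wedges of finite based $K$-sets to wedges, up to equivalence. This also holds for $A_n$, since (F2) and (F3) show that its functor $E$ is the homotopy pushout of the other three.

By (F3), $E$ therefore preserves cofibre sequences of simplicial finite based $K$-sets. Moreover,
$$E(Y_+)\simeq\Big|\,[p]\mapsto\bigvee_{K/H_0\to\dots\to K/H_p}E^Z(K/H_0)\Big|,$$
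which is the stated homotopy colimit. Now apply Lemma 2.1. ∎

In the language of [DL], Theorem 2 identifies $\Phi^KZ$ as the cofibre of an assembly map.

## 3. Rational geometric fixed points

Homology in this section is rational.

**Lemma 3.1.** For every simplicial finite based $K$-set $X_\bullet$, the spectral sequence
$$E^2_{p,q}=H_p\big(\tilde H_qF(X_\bullet)\big)\Rightarrow\tilde H_{p+q}F(|X_\bullet|)$$
degenerates at $E^2$.

*Proof.* It suffices to connect the cochain complex $C^*(F(S);\mathbb R)$ to a complex with zero differential by quasi-isomorphisms natural in $S$. The real cohomology spectral sequence then degenerates, and it is dual to the one in question.

Let $\mathcal C^{top}(S)$ be the topological groupoid with object space $F(S)$ whose morphisms are the equivariant unitary isomorphisms of bundles. Divisors have only identity morphisms. Let $\mathcal C(S)$ be the same groupoid with discrete object set and the usual topology on each Hom-set. Both are strictly functorial in $S$. There are natural maps of simplicial spaces
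$$F(S)\to N_\bullet\mathcal C^{top}(S)\leftarrow N_\bullet\mathcal C(S).$$

On a component $\mathcal E/J$ as in (F2), the middle term is $\mathcal E^{\bullet+1}/J$. Since $\mathcal E$ is contractible, the first map is a levelwise weak equivalence. For the second map, restrict to the equivalent subgroupoid on one object. This gives $J^{\bullet+1}/J\to\mathcal E^{\bullet+1}/J$, which realizes to an equivalence between two models of $BJ$.

By de Rham's theorem, we may therefore use the double complex
$$\Omega^{a,b}=\Omega^b(N_a\mathcal C(S)),$$
with simplicial differential $\delta$. Bott's theorem [Bo] states that, for a Lie group $J$,
$$H^a_\delta\big(\Omega^b(N_\bullet J)\big)\cong H_{cont}^{a-b}(J;\operatorname{Sym}^b\mathfrak j^*).$$
For compact $J$ this vanishes unless $a=b$. The groupoid $\mathcal C(S)$ is equivalent to a disjoint union of compact groups, and natural isomorphisms induce smooth simplicial homotopies. So the $\delta$-cohomology of $\Omega^{a,b}$ also vanishes unless $a=b$.

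Define a sub-double complex $\tau$ by taking $\Omega^{a,b}$ for $a<b$, $\ker\delta$ for $a=b$, and $0$ for $a>b$. We obtain natural maps of double complexes
$$\Omega\leftarrow\tau\to\bigoplus_bH_\delta^b(\Omega^{\bullet,b}),$$
where the last has zero differentials. Both maps induce isomorphisms on $\delta$-cohomology, and hence on total cohomology. ∎

Extend $M_q=M_q^Z$ additively to finite based $K$-sets.

**Lemma 3.2.** There is a natural surjection $\ell:\tilde H_qF(S)\to M_q(S)$ whose kernel $\mathcal K_q$ satisfies
$$H_r\big(\mathcal K_q(S\wedge S^j_\bullet)\big)=0\quad\text{for }r<2j.$$

*Proof.* First let $Z=ku$. Direct sum makes $H_*F(S)$ a commutative algebra, naturally in $S$, with augmentation ideal $\mathfrak m=\tilde H_*F(S)$.

Let $b_i(\xi)\in H_{2i}(B\operatorname{Aut}\xi)$ be the image of the standard generator of $H_{2i}(BU(1))$ under scalar multiplication. Put $x_0(\xi)=b_0(\xi)-1$, and $x_i(\xi)=b_i(\xi)$ for $i>0$. These classes commute with pushforward of bundles, and $x_i(0)=0$.

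Recall that $\bigoplus_mH_*BU(m)=\mathbb Q[b_0,b_1,\dots]$. By Schur's lemma, $H_*F(S)$ is therefore polynomial on the $x_i(\xi)$ with $i\ge0$ and $\xi\in I(S)$. Give $x_i(\xi)$ weight $|\xi|$. The homology for $ku^n$ is the span of the monomials of weight at most $n$. This is clear for monomials in the $b_i$, and the change of variables is triangular.

The formula
$$b_i(\xi\oplus\eta)=\sum_ab_a(\xi)b_{i-a}(\eta)$$
shows that $x_i(\xi)$ is additive in $\xi$ modulo $\mathfrak m^2$. So the image of $\tilde H_{2i}F(S)$ for $ku^n$ in $\mathfrak m/\mathfrak m^2$ is naturally $M_{2i}^{ku^n}(S)$. This defines $\ell$.

Let $P$ be the span of the polynomial generators for $S$, and let $T$ be a finite based set with trivial action. Naturally in $T$, the algebra for $S\wedge T$ is $\operatorname{Sym}(P\otimes\tilde{\mathbb Q}[T])$. Hence
$$\mathcal K_q(S\wedge T)=\bigoplus_{s\ge2}\Big((P^{\otimes s})_{\text{degree }q,\ \text{weight}\le n}\otimes\tilde{\mathbb Q}[T^{\wedge s}]\Big)_{\Sigma_s}.$$
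For $T=S^j_\bullet$, the $s$-th summand has homology only in degree $sj$. This proves the lemma for $ku^n$.

For $Sp^n$, use the same argument with one generator $[o]-1$ for each orbit $o$. On linear parts, $ku^n\to Sp^n$ then induces the dimension map.

For $A_n$, take pushouts. The map $ku^n\to ku$ is injective on both $\tilde H_qF$ and $M_q$. Thus $\tilde H_qF$ for $A_n$ is the pushout of the other three, and it surjects onto the pushout $M_q^{A_n}$. The snake lemma gives an exact sequence
$$0\to\mathcal K^{ku^n}_q\to\mathcal K_q^{ku}\oplus\mathcal K_q^{Sp^n}\to\mathcal K_q^{A_n}\to0,$$
from which the claim follows. ∎

**Lemma 3.3.** For every functor $M$ from $\mathcal O(K)$ to $\mathbb Q$-vector spaces, $H_*(M(\tilde Y_\bullet))\cong H_*C(K;M)$.

*Proof.* Let $\mathbb Q_K$ be the contravariant functor with value $\mathbb Q$ at $K/K$ and $0$ elsewhere. The complex $K/H\mapsto\tilde{\mathbb Q}[\tilde Y_\bullet^H]$ is a projective resolution of $\mathbb Q_K$. So the left side is $\operatorname{Tor}_*^{\mathcal O(K)}(\mathbb Q_K,M)$.

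Now put
$$P_p=\Big(\bigoplus_{H_0<\dots<H_p=K}\mathbb Q[\operatorname{Map}_K(-,K/H_0)]\Big)_K .$$
This functor is projective, because $K$ acts through a finite group. Also $P_\bullet\otimes_{\mathcal O(K)}M=C(K;M)$.

The assignment $(H_\bullet,gH_0)\mapsto gH_\bullet g^{-1}$ identifies $P_p(K/H)$ with the span of the chains $H\le H_0<\dots<H_p=K$. So $P_\bullet(K/H)$ is the relative chain complex of the pair of intervals $([H,K],[H,K))$. It is acyclic for $H\ne K$, since both intervals have a least element. For $H=K$ it is $\mathbb Q$. Hence $P_\bullet$ also resolves $\mathbb Q_K$. ∎

*Proof of Theorem 1(a).* Apply Lemma 3.1 to $X=\tilde Y\wedge S^j$. By Lemma 3.2 and the Eilenberg–Zilber theorem, $\mathcal K_q(X_\bullet)$ has no homology below degree $2j$. So $\ell$ gives
$$E^2_{p+j,q}\cong H_p(M_q(\tilde Y_\bullet))\qquad(p<j).$$
For $j>k$, the group $\tilde H_{k+j}F(\tilde Y\wedge S^j)$ therefore has a finite filtration with subquotients $H_pC(K;M_q)$, where $p+q=k$.

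The structure maps of $E(\tilde Y)$ are simplicial and commute with $\ell$, so they induce isomorphisms on these subquotients. By Lemma 2.1, the colimit over $j$ is $\Phi_k^K(Z)\otimes\mathbb Q$.

The filtration and the identification of its subquotients are natural for isomorphisms of $K$. Indeed, $\tilde Y$ is functorial, while the identification of universes and the equivalence in Lemma 2.1 are unique up to homotopy. The finite group $\pi_0W$ acts through conjugation automorphisms of $K$. So the filtration splits equivariantly by Maschke's theorem. ∎

*Proof of Theorem 1(c).* The rank filtration stages are globally semistable [HO, §5.1], and hence so are their colimit and the homotopy pushouts. Their geometric fixed points can thus be computed as in Lemma 2.1, using permutation representations.

For the rank filtration, $F(S)$ is now the classifying space of a groupoid of equivariant bundles of free $\Lambda$-modules, of weight at most $n$. Every such bundle occurs, by the embedding lemma in [HO, §5.1]. The automorphism groups are finite. So $H_*F(S)$ is concentrated in degree $0$, and Lemma 3.1 is automatic.

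Since $\Lambda$ is finite and local, summands of lattices are lattices and the Krull–Schmidt theorem holds. Lemma 3.2 therefore holds with generators $x_0(\xi)$, for $\xi$ indecomposable. This gives (a). For finite groups, (b) is the standard rational splitting, valid for every $G$-spectrum [S18, §3.4]. ∎

## 4. Proof of Theorem 1(b)

For groups of positive dimension, formula (b) is not a formal property of equivariant spectra. The extra input is the following lemma. All homotopy and homology groups in this section are rationalized.

**Lemma 4.1.** The map $\pi_*^K(Z)\to\Phi_*^K(Z)$ is onto.

*Proof.* Take a representative $f:S^k\wedge S^{V^K}\to Z(V)^K$. Write $V=V^K\oplus U\oplus V'$, where $V^{K^\circ}=V^K\oplus U$. By (F1), $f$ takes values in configurations supported on $S^{V^K\oplus U}$. Translating these configurations along $V'$ extends $f$ to a $K$-map
$$S^k\wedge S^{V^K\oplus V'}\to Z(V).$$
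Smashing with $S^U$ gives a class in $\pi_k^K(Z\wedge S^U)$ with geometric fixed points $[f]$.

For the finite group $\pi_0K$, the geometric fixed point map of every spectrum is rationally onto [S18, §3.4]. Applied to $S^{-U}$, this gives a stable $\pi_0K$-map $S^U\to S^0$ of non-zero degree on fixed points. Inflate it to $K$ and compose. The result lifts a non-zero multiple of $[f]$. ∎

**Lemma 4.2.** Let $K\le G$, $N=N_GK$ and $W=N/K$. The map
$$\pi_*(S^{\mathfrak w}\wedge Z^K)_{hW}\to\pi_*(S^{\mathfrak w}\wedge\Phi^KZ)_{hW}$$
is onto. Its target is isomorphic to the summand indexed by $K$ in Theorem 1(b).

*Proof.* Let $C$ be the identity component of the centralizer of $K$. Since $N^\circ=K^\circ C$, the map $C\to W^\circ$ is onto. A surjection of compact connected Lie groups splits after a finite cover. Hence $H_*(BC)\to H_*(BW^\circ)$ is onto.

We claim that the Borel $C$-action on $Z^K$ is trivial. Let $\mathcal V$ be a $(K\times C)$-representation that is a complete $K$-universe. Then $Z^K$ has a model with $j$-th space
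$$\operatorname{hocolim}_{V\subset\mathcal V}\operatorname{Map}^K(S^V,Z(V\oplus\mathbb R^j)),$$
on which $C$ acts by conjugation. An inclusion of two such representations induces a $C$-map that is an underlying equivalence.

The action in question comes from a complete $N$-universe $\mathcal V$. Let $\mathcal V_0$ be the same $K$-representation with trivial $C$-action. Because $Z$ is a global spectrum, $C$ acts trivially on the model given by $\mathcal V_0$. The inclusions $\mathcal V\to\mathcal V\oplus\mathcal V_0\leftarrow\mathcal V_0$ prove the claim.

By the Thom isomorphism and the Künneth theorem, the homotopy orbit spectral sequence of $(S^{\mathfrak w}\wedge Z^K)_{hC}$ therefore degenerates. It maps to the spectral sequence of $(S^{\mathfrak w}\wedge\Phi^KZ)_{hW^\circ}$, which has
$$E^2=H_*(BW^\circ)\otimes\tilde H_*(S^{\mathfrak w})\otimes\Phi_*^KZ .$$
By Lemma 4.1 and the first paragraph, this map is onto on $E^2$. So the second spectral sequence also degenerates, and the map of abutments is onto. That map factors through $\pi_*(S^{\mathfrak w}\wedge Z^K)_{hW^\circ}$. Taking coinvariants for the finite group $\pi_0W$ proves both assertions. ∎

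Well-order the conjugacy classes of subgroups of $G$ so that $(\dim K,|\pi_0K|)$ is lexicographically non-decreasing. Every initial segment is then a family. Consider a step $\mathcal F=\mathcal F'\cup(K)$, with cofibre sequence
$$E\mathcal F'_+\wedge Z\to E\mathcal F_+\wedge Z\xrightarrow{\ q\ }E\mathcal F_+\wedge\tilde E\mathcal F'\wedge Z.$$
Checking fixed points shows that $(G\times_NEW)_+\to E\mathcal F_+$ becomes an equivalence after smashing with $\tilde E\mathcal F'$.

Let $\nu$ be the tangent representation of $G/N$ at the identity coset. The Wirthmüller isomorphism [LMS] identifies $\pi_*^G(G_+\wedge_N-)$ with $\pi_*^N(S^\nu\wedge-)$. We have $\nu^K=0$, because the centralizer of $K$ lies in $N$. So $S^0\to S^\nu$ becomes an equivalence after smashing with $EW_+\wedge\tilde E\mathcal F'$. We obtain a commutative square
$$\begin{array}{ccc}
\pi_*^N(EW_+\wedge Z)&\longrightarrow&\pi_*^N(EW_+\wedge\tilde E\mathcal F'\wedge Z)\\
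\downarrow&&\downarrow\cong\\
\pi_*^G(E\mathcal F_+\wedge Z)&\xrightarrow{\ q_*\ }&\pi_*^G(E\mathcal F_+\wedge\tilde E\mathcal F'\wedge Z).
\end{array}$$

The Adams isomorphism [LMS] identifies the top map with the map of Lemma 4.2. Thus $q_*$ is onto, and the long exact sequence breaks into short exact sequences. Homotopy groups commute with the filtered homotopy colimits at limit ordinals. So $\pi_*^GZ$ has an exhaustive, continuous, well-ordered filtration with the stated subquotients. Such a filtration of vector spaces splits. ∎

## 5. Proof of the branching conjecture

We collapse an equivariantly contractible subposet. This strategy is in the spirit of the complementation arguments for partition complexes in [AB]. We use two standard results.

* A continuous surjection between compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence [Sm].
* A pair of compact invariant semialgebraic subsets of a representation of a compact Lie group is a finite equivariant CW pair [PS].

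We first explain why they apply. Encode a decomposition with projections $p_a$ by $\sum p_a\otimes p_a$, and a subspace by its projection. Grade decompositions by their number of summands, and subspaces by dimension. Each grade is then a compact semialgebraic subset of a $U(n)$-representation.

The realization of each poset below is the compact semialgebraic subset of the join of its grades consisting of the points whose support is a chain. Its fixed sets are intersections with linear subspaces. They are thus compact polyhedra, and they realize the fixed subposets.

For a decomposition $\lambda$ with projections $p_a$, put
$$\lambda v=\operatorname{span}\{p_av\}.$$
Call $\lambda$ *cyclic* if $\lambda v=\mathbb C^n$. This happens exactly when $\lambda$ consists of $n$ lines, none orthogonal to $v$. Let $\mathcal N\subset\mathcal L_n$ be the realization of the closed subposet of non-cyclic proper decompositions.

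**Lemma 5.1.** The space $\mathcal N$ is $U(n-1)$-equivariantly contractible.

*Proof.* Let $\mathcal T$ be the realization of the poset of proper subspaces $Q\subset\mathbb C^n$ containing $v$. Say that $\lambda$ and $Q$ are *compatible* if every projection of $\lambda$ preserves $Q$. In that case $\lambda v\subset Q$, so $\lambda$ is non-cyclic.

Let $\mathcal R\subset\mathcal N\times\mathcal T$ consist of the pairs $(x,y)$ such that every decomposition in the support of $x$ is compatible with every subspace in the support of $y$. This is a closed invariant semialgebraic subset. Fix $H\le U(n-1)$, and consider the projections
$$\mathcal N^H\leftarrow\mathcal R^H\to\mathcal T^H .$$

*The left fibres.* Let $\lambda$ be the finest decomposition in the support of $x\in\mathcal N^H$. The fibre over $x$ realizes the poset of proper $H$-invariant subspaces that contain $v$ and are compatible with $\lambda$. The subspace $\lambda v$ is proper. It is $H$-invariant because $H$ fixes $v$ and permutes the $p_a$. It is therefore the least element of this poset, and the fibre is a cone.

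*The right fibres.* Let $y\in\mathcal T^H$ have support $Q_0\subset\dots\subset Q_r$. The fibre over $y$ realizes the poset of proper $H$-invariant decompositions compatible with all the $Q_i$. This poset contains $\mu=\{Q_0,Q_0^\perp\}$.

For any $\lambda$ in the poset, the projections of $\lambda$ and $\mu$ commute. Their non-zero products define a common refinement $\lambda\wedge\mu$, which again lies in the poset. The map $\lambda\mapsto\lambda\wedge\mu$ preserves order. It is continuous, because the ranks of these product projections are locally constant. The inequalities $\lambda\ge\lambda\wedge\mu\le\mu$ now contract the fibre.

Hence $\mathcal N^H\simeq\mathcal R^H\simeq\mathcal T^H$. The last space is a cone with vertex $\mathbb Cv$. The equivariant Whitehead theorem finishes the proof. ∎

*Proof of Theorem 3.* By Lemma 5.1, the map $\mathcal L_n\to\mathcal L_n/\mathcal N$ is a $U(n-1)$-homotopy equivalence. Its target is the one-point compactification of $\mathcal L_n\setminus\mathcal N$, which we now identify.

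Let $O$ be the set of real unit vectors with all coordinates positive. Each line of a cyclic decomposition contains a unique unit vector whose inner product with $v$ is positive. So the space of ordered cyclic decompositions is
$$\tilde O=\{g\in U(n):g^{-1}v\in O\}.$$
The proper strict coarsenings of a decomposition into $n$ lines form $\mathcal P_n$. Hence
$$\mathcal L_n\setminus\mathcal N\cong\tilde O\times_{\Sigma_n}c\mathcal P_n,$$
where $c\mathcal P_n$ is the open cone. For $n=2$ this cone is a point.

For $a\in O$, let $r_a$ be the rotation of the plane spanned by $v$ and $a$ that takes $v$ to $a$, extended by the identity on the orthogonal complement. Put $r_v=1$. Then $r_a$ is continuous in $a$, and $r_{\sigma a}=\sigma r_a\sigma^{-1}$ for $\sigma\in\Sigma_n$. Therefore
$$g\mapsto(gr_a,a),\qquad a=g^{-1}v,$$
is a $U(n-1)$-homeomorphism $\tilde O\cong U(n-1)\times O$. It sends $g\sigma^{-1}$ to $(gr_a\sigma^{-1},\sigma a)$.

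Finally, $a\mapsto(\log a_i-\frac1n\sum_j\log a_j)_i$ is a $\Sigma_n$-homeomorphism $O\cong\bar\rho_n$. Thus
$$\mathcal L_n\setminus\mathcal N\cong U(n-1)\times_{\Sigma_n}(c\mathcal P_n\times\bar\rho_n).$$
The one-point compactification of $c\mathcal P_n$ is $\mathcal P_n^\diamond$, so the theorem follows. ∎

## 6. Proof of Theorem 4

Put $\mathbf E=E_{gl}U(n)$. By [HO, §§3.1–3.3 and the appendix], there is a $U(n)$-orthogonal space $\overline{\mathcal L}_n$ with the following properties.

1. The map $D_n^{ku}\to D_n^{Sp}$ is obtained by applying $\Sigma^\infty$ to the projection $\mathbf E_+\wedge_{U(n)}\overline{\mathcal L}_n^\diamond\to\overline{\mathcal L}_n^\diamond/U(n)$.
2. On a complete $G$-universe, $\overline{\mathcal L}_n$ is a $(U(n)\times G)$-cell complex. Its $U(n)$-isotropy groups have the form $\prod U(W_i)$ for orthogonal decompositions $\mathbb C^n=\bigoplus W_i$. Its $\Gamma$-fixed points are contractible whenever $\Gamma\cap U(n)$ acts non-isotypically on $\mathbb C^n$.
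3. It is connected to $\mathcal L_n$ by $U(n)$-maps which, after a suspension, are equivalences on $\Gamma$-fixed points whenever $\Gamma\cap U(n)=1$.

Write $X=\overline{\mathcal L}_n^\diamond$, and consider
$$(\mathbf E\times S(\mathbb C^n))_+\wedge_{U(n)}X\xrightarrow{\ a\ }S(\mathbb C^n)_+\wedge_{U(n)}X\xrightarrow{\ b\ }X/U(n).$$
We evaluate on a complete $G$-universe and show that both maps are $G$-equivalences.

*The map $a$.* It suffices to check fixed points before taking $U(n)$-orbits, since both spaces are equivariantly cofibrant. Let $\Gamma\le U(n)\times G$ and $J=\Gamma\cap U(n)$. There are three cases.

* If $J=1$, then $\mathbf E^\Gamma$ is contractible.
* If $J$ fixes no unit vector, then $S(\mathbb C^n)^\Gamma$ is empty.
* If $J\ne1$ fixes a unit vector, then $J$ acts non-isotypically, so $X^\Gamma$ is contractible.

In each case the map on $\Gamma$-fixed points is an equivalence.

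*The map $b$.* We induct over the cells of $X$. For a cell of type $(U(n)\times G)/\Gamma$, the group $J=\Gamma\cap U(n)$ has the form $\prod U(W_i)$, possibly with one factor. On this orbit, $b$ is the projection
$$G\times_{\Gamma/J}\big(S(\mathbb C^n)/J\big)\to G/(\Gamma/J).$$
The space $S(\mathbb C^n)/J$ is a simplex, whose coordinates are the squared lengths of the components in the $W_i$. The group $\Gamma/J$ permutes these coordinates. Contracting to the barycentre shows that the projection is a $G$-equivalence.

Let $D'$ be the suspension spectrum of the source of $a$. We have shown that the composite $D'\to D_n^{ku}\to D_n^{Sp}$ is a global equivalence. This gives the section and the splitting.

The complementary summand $\Sigma^{-1}D_n^A$ is the cofibre of $D'\to D_n^{ku}$. Property 3 and the cofibre sequence $S(\mathbb C^n)_+\to S^0\to S^{\mathbb C^n}$ give, for all $n\ge1$,
$$\Sigma^{-1}D_n^A\simeq\Sigma^\infty(\mathcal L_n^\diamond\wedge S^{\mathbb C^n})_{gl\,U(n)}.\tag{6.1}$$

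Finally, $S(\mathbb C^n)=U(n)/U(n-1)$. For $n\ge2$, property 3 and Theorem 3 give
$$D'\simeq\Sigma^\infty\mathbf E_+\wedge_{U(n-1)}\mathcal L_n^\diamond\simeq\Sigma^\infty\mathbf E_+\wedge_{\Sigma_n}(\mathcal P_n^\diamond\wedge S^{\mathbb R^n}).$$
The restriction of $\mathbf E$ to $\Sigma_n$ is a model for $E_{gl}\Sigma_n$. ∎

## 7. Proof of Corollary 5

We use three non-equivariant facts.

* For $m>1$, the complex $\mathcal L_m^\diamond$ is rationally trivial. It is contractible unless $m$ is a prime power, and is $p$-local if $m$ is a power of $p$. These results of [Ar, AL07] are collected in the introduction of [ABS]. Hence $L_m$ is $p$-locally trivial unless $m=p^i$ with $i\geq0$.
* We have $\pi_kL_m=0$ for $k<2m-2$ [AL10]. In fact $\mathcal L_m^\diamond$ has no reduced homology below degree $2m-2$. For $m\ge2$ this follows from Theorem 3, because $\mathcal P_m^\diamond$ is a wedge of $(m-2)$-spheres.
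* By (6.1), it follows that $\pi_k(D_m^A)_e=0$ for $k<4m-1$.

For finite $G$, the isotropy filtration of the $G$-fixed points has subquotients $(\Phi^K)_{hW_GK}$. So triviality and connectivity can be checked on $\Phi^K$ for all $K\le G$.

**(a)** By Theorem 2 and Lemma 2.2, $\Phi^KD_n^{ku}$ is built by homotopy colimits from spectra $L_m$ with $n=m[K:H]\dim V$ and $V\in\operatorname{Irr}H$. The number $[K:H]\dim V$ divides both $n$ and $|G|$. Hence $n'$ divides $m$. This proves the claim for $D_n^{ku}$, and Theorem 4 gives the other two cases.

**(b)** Since $m\ge n'$, the same argument gives $\pi_k^GD_n^{ku}=0$ for $k<2n'-2$. For $r>n$ we have $r/\gcd(r,|G|)\ge\lfloor n/|G|\rfloor+1$. Therefore $\pi_k^G(ku/ku^n)=0$ for $k<2\lfloor n/|G|\rfloor$, which gives the first range.

For $D_n^A$, the value of the functor of Theorem 2 at $K/H$ is the cofibre of
$$\bigvee_{V\in\operatorname{Irr}H}L_{n/([K:H]\dim V)}\to(D^{Sp}_{n/[K:H]})_e,$$
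where terms with non-integral index are zero. On the summand of the trivial representation this is the standard map. Its cofibre is $(D_m^A)_e$ with $m\ge n/|G|$.

For non-trivial $V$, the dimension is a proper divisor of $|H|$. So $V$ contributes $\Sigma L_m$ with $m\ge2n/|G|$. It follows that $\pi_k^GD_n^A=0$ for $k<4n/|G|-1$. Applying this to all subquotients above $n$ gives the second range.

**(c)** A map of based $K$-sets either preserves $\operatorname{tot}\xi$ or lowers the weight. So the functor $E^{ku^n}/E^{ku^{n-1}}$ splits naturally as $\bigvee_\omega E_\omega$, indexed by isomorphism classes of $n$-dimensional representations $\omega$.

By Lemma 2.2, its value at $K/H$ is $\bigvee_\psi L_m$, where $m=n/[K:H]$. The summand $\psi$ belongs to $\omega=(\operatorname{Ind}_H^K\psi)^m$. This representation determines $(H,\psi)$, since $H$ is exactly the subgroup acting by scalars. So each non-trivial $E_\omega$ is supported on a single orbit $K/H$. Additivity and (F3) give
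$$E_\omega(\tilde Y)\simeq E_\omega(K/H_+)\wedge_{K/H}\tilde Y^H/\tilde Y^{>H},\qquad \tilde Y^{>H}=\bigcup_{H'>H}\tilde Y^{H'}.$$
The action on $\tilde Y^H/\tilde Y^{>H}$ is free away from the base point. It therefore suffices to identify both factors up to equivariant maps that are underlying equivalences.

For the first factor, extend $\psi$ to a character $\chi$ of $K$. Translation by $K/H$ on the base of the bundle $\xi=K/H\times\chi$ commutes with $K$. So $K/H$ acts on the contractible space $\mathcal E$ of equivariant isometric embeddings $\operatorname{tot}\xi\otimes\mathbb C^\infty\to\mathcal U$. The construction of Lemma 2.2 gives an equivariant map $\mathcal E_+\wedge L_m\to E_\omega(K/H_+)$ that is an underlying equivalence. Thus the first factor is $L_m$ with trivial action.

The second factor is $S^0$ if $H=K$. Otherwise $\tilde Y^H$ is contractible, and $\tilde Y^{>H}$ is the based homotopy colimit of the spaces $\tilde Y^{H'}$ for $H<H'\le K$. Collapsing the contractible terms, those with $H'\ne K$, identifies this homotopy colimit with $|(H,K)|^\diamond$, with trivial action. So the second factor is $T(H,K)$. ∎

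**Sharpness of (a).** Among statements about $D_n^{ku}$ that depend only on $|G|$, part (a) is optimal. Take $G$ abelian of squarefree exponent, and $H$ of index $\gcd(n,|G|)$. The reduced Euler characteristic of $T(H,G)$ is the Möbius number $\mu(H,G)$, which is non-zero. If $n'=p^i$, then $L_{n'}$ has non-zero mod $p$ homology, by the results of [AL10] recalled in §1. By (c), so does $\Phi^GD_n^{ku}$.

## 8. Examples

**The group $\Sigma_3$.** Theorem 1 gives the following ranks of $\pi_k^{\Sigma_3}(ku^n)$ for $k\ge0$.

| | $n=1$ | $n=2$ | $3\le n\le5$ | $n\ge6$ |
|---|---|---|---|---|
| $k$ even | 7 | 5 | 3 | 3 |
| $k$ odd | 0 | 0 | 1 | 0 |

For $k=0$ this agrees with [HO, §6]. The odd classes come from the one-dimensional kernel of the induction map $R(C_3)_{C_2}\oplus R(C_2)\to R(\Sigma_3)$.

**Elementary abelian groups.** Let $K=(\mathbb Z/p)^r$ with $r\ge2$, and let $p^{r-1}\le n<p^r$. Since $\pi_*^K(ku)\otimes\mathbb Q=R(K)[\beta]$, Artin induction gives $\Phi_*^K(ku)\otimes\mathbb Q=0$. So $C(K;M_0^{ku})$ is acyclic.

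Its quotient by $C(K;M_0^{ku^n})$ is spanned by the chains with $H_0=1$. By the Solomon–Tits theorem, this quotient has homology of dimension $p^{\binom r2}$, concentrated in degree $r$. Hence $\Phi_k^K(ku^n)$ has rank $p^{\binom r2}$ for $k=r-1,r+1,r+3,\dots$, and rank $0$ otherwise.

**The circle.** For $Z=Sp^\infty$ and $G=U(1)$, only $K=1$ and $K=U(1)$ contribute. The answer is $\mathbb Q$ in degree $0$ and in each positive odd degree. In degree $1$ this agrees with Schwede's computation.

## References

Section and conjecture numbers for [HO] and [AL20] refer to the arXiv versions.

* [Ar] G. Arone, *The Weiss derivatives of BO(−) and BU(−)*, Topology 41 (2002).
* [ABS] G. Arone, I. Barnea, T. Schlank, *Suspension spectra of matrix algebras, the rank filtration, and rational noncommutative CW-spectra*, arXiv:2101.09778.
* [AB] G. Arone, L. Brantner, *The action of Young subgroups on the partition complex*, arXiv:1801.01491.
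* [AD] G. Arone, W. Dwyer, *Partition complexes, Tits buildings and symmetric products*, Proc. London Math. Soc. 82 (2001).
* [AL07] G. Arone, K. Lesh, *Filtered spectra arising from permutative categories*, J. Reine Angew. Math. 604 (2007).
* [AL10] G. Arone, K. Lesh, *Augmented Γ-spaces, the stable rank filtration, and a bu analogue of the Whitehead conjecture*, Fund. Math. 207 (2010).
* [AL20] G. Arone, K. Lesh, *Fixed points of coisotropic subgroups of $\Gamma_k$ on decomposition spaces*, arXiv:1701.06070.
* [Bo] R. Bott, *On the Chern–Weil homomorphism and the continuous cohomology of Lie groups*, Adv. Math. 11 (1973).
* [DL] J. Davis, W. Lück, *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998).
* [Ha] M. Hausmann, *Symmetric products and subgroup lattices*, Geom. Topol. 22 (2018), arXiv:1607.07559.
* [HO] M. Hausmann, D. Ostermayr, *Filtrations of global equivariant K-theory*, arXiv:1510.04011.
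* [LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213 (1986).
* [PS] D. H. Park, D. Y. Suh, *Linear embeddings of semialgebraic G-spaces*, Math. Z. 242 (2002); see also *The equivariant Whitehead groups of semialgebraic G-sets*, Osaka J. Math. 40 (2003).
* [S17] S. Schwede, *Equivariant properties of symmetric products*, J. Amer. Math. Soc. 30 (2017).
* [S18] S. Schwede, *Global homotopy theory*, Cambridge University Press (2018).
* [Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957).
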